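# Quantization of finite-energy spaces on big line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas, Lu and Rubinstein showed that the finite-energy spaces $(\mathcal E^p,d_p)$ of an ample line bundle are limits of spaces of Hermitian forms. We extend this to all big line bundles. We also prove convergence of relative spectra and of Bergman measures with no energy assumption, for all $\mathcal I$-good singularities. This answers a question of Berman–Freixas i Montplet and a question of Błocki–Darvas. The main tool is a new inequality bounding the number of large eigenvalues by Monge–Ampère mass, uniformly in the tensor power and in the potential.

## 1. Introduction

### Notation

Let $X$ be a connected projective manifold of dimension $n$, with a Kähler form $\omega$ and a smooth probability volume form $dx$. Let $L$ be a big line bundle with a smooth metric of curvature $\theta$, and let $T$ be a smooth Hermitian line bundle. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+dd^cu$. Products of currents are non-pluripolar, and $u\preceq v$ means $u\le v+O(1)$.

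For an upper semicontinuous $f$, let $P(f)$ be the largest $\theta$-psh function below $f$. Put $P(u,v)=P(\min(u,v))$ and $V=P(0)$. Let $\mathcal E$ be the class of $\theta$-psh functions with $\int\theta_u^n=\operatorname{vol}L$. For $p\ge1$, let $\mathcal E^p$ be the subclass where $\int|u-V|^p\theta_u^n<\infty$. It carries Darvas's metric $d_p$, constructed for big classes by Gupta [Gu]. We normalize $d_p$ and the Monge–Ampère energy $E$ using probability measures.

For $s\in H^0(X,L^k\otimes T)$, and for an inner product $G$ on a subspace $F$ of such sections, set
$$H_k(f)(s)=\int_X|s|^2e^{-kf}dx,\qquad \mathrm{FS}_k(G)=\frac1k\log\sup_{s\in F,\ G(s)\le1}|s|^2 .$$
If $G'$ has eigenvalues $e^{-k\lambda_1},\dots,e^{-k\lambda_N}$ relative to $G$, set
$$\nu(G,G')=\frac1N\sum_i\delta_{\lambda_i},\qquad d_{p,k}(G,G')^p=\int|\lambda|^p\,d\nu(G,G').$$
The geodesic from $G$ to $G'$ has eigenvalues $e^{-kt\lambda_i}$ in the same basis.

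Let $P[u]_{\mathcal I}$ be the supremum of the $\theta$-psh functions $w\le0$ whose multiplier ideals satisfy $\mathcal I(tw)\subset\mathcal I(tu)$ for all $t>0$. A potential $\phi$ is *$\mathcal I$-model* if $\phi=P[\phi]_{\mathcal I}$. Examples are $V$ and every $P[u]_{\mathcal I}$. For such $\phi$ with $m=\int\theta_\phi^n>0$, put
$$\mathcal E(\phi)=\Big\{u\in \mathrm{PSH}(X,\theta): u\preceq\phi,\ \int\theta_u^n=m\Big\},\qquad \mathrm{MA}(u)=\theta_u^n/m,$$
$$W_k=H^0(X,L^k\otimes T\otimes\mathcal I(k\phi)),\qquad N_k=\dim W_k.$$
A potential is *$\mathcal I$-good* if it lies in some $\mathcal E(\phi)$. For $u\in\mathcal E(\phi)$, the form $H_k(u)$ is finite exactly on $W_k$. Working on $W_k$, with $(e_i)$ an $H_k(f)$-orthonormal basis, put
$$\nu_k(f,g)=\nu(H_k(f),H_k(g)),\qquad \beta_k(f)=\frac1{N_k}\sum_i|e_i|^2e^{-kf}dx,$$
$$E_k(f,g)=\int\lambda\,d\nu_k(f,g)=-\frac1{kN_k}\log\frac{\det H_k(g)}{\det H_k(f)}.$$

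### Previous results

- For ample $L$, Darvas–Lu–Rubinstein [DLR] quantized the points, distances and geodesics of $\mathcal E^p$. This extended work of Phong–Sturm, Chen–Sun and Berndtsson on smooth potentials.
- For big $L$, Finski [Fi] quantized distances and geodesics between envelopes $P(f)$ of *continuous* weights. The energy asymptotics for such weights are due to Berman–Boucksom [BB].
- For ample $L$ and $T=K_X$, Berman–Freixas i Montplet proved convergence of $E_k$ on $\mathcal E^1$. They asked whether this holds for semipositive big $L$ [BF, Remark 3.6]. Hou [Ho] proved it for *bounded* potentials.
- Darvas–Xia [DX] proved convergence of $\beta_k(f)$ on $W_k$ for *continuous* $f$.
- For ample $L$ and $u\in\mathcal E$, Błocki–Darvas proved $\beta_k(u)\to\mathrm{MA}(u)$. They asked whether $\mathcal I$-goodness of $u$ suffices [BD, §1.3].

### New results

**Theorem A.** Let $L$ be big and $\phi=V$. Suppose that $T$ is trivial, or that $V$ is bounded and $T$ is arbitrary. Let $p\ge1$ and $u_0,u_1\in\mathcal E^p$. Then:

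1. $d_{p,k}(H_k(u_0),H_k(u_1))\to d_p(u_0,u_1)$ and $E_k(u_0,u_1)\to E(u_1)-E(u_0)$.

Now let $T$ be trivial. Let $u_t$ be the psh geodesic from $u_0$ to $u_1$, and let $U^k_t$ be the geodesic from $H_k(u_0)$ to $H_k(u_1)$. For each $t\in[0,1]$:

2. $d_{p,k}(U^k_t,H_k(u_t))\to0$.
3. $\mathrm{FS}_k(U_t^k)\to u_t$ in capacity. Moreover, if $M_k\to\infty$ and $M_k^p=o(k)$, for instance $M_k=\log k$, then
$$d_p\big(\max(\mathrm{FS}_k(U^k_t),V-M_k),\,u_t\big)\to0 .$$

The case $t=0$ of (3) is the quantization of points. For ample $L$ no truncation is needed [DLR], but in general some modification is unavoidable. Indeed, if $L$ is nef but not semiample, every $\mathrm{FS}_k(G)$ has a positive Lelong number, so it is not in $\mathcal E$ [DDL1].

Part (1), with $\theta\ge0$ and $T=K_X$, answers the question of Berman–Freixas i Montplet.

**Theorem B.** Let $T$ be arbitrary, let $\phi$ be $\mathcal I$-model of positive mass, and let $u,v\in\mathcal E(\phi)$.

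1. The measures $\nu_k(u,v)$ converge weakly to a probability measure $\mu_{u,v}$. For all but countably many $\tau$,
$$\mu_{u,v}(-\infty,\tau)=\mathrm{MA}\big(P(u,v-\tau)\big)\{v-u<\tau\}.$$
2. $\beta_k(u)\to\mathrm{MA}(u)$ weakly.

Part (2) answers the question of Błocki–Darvas, for all big $L$. Together with the volume formula [DX, Theorem 1.1], it gives a complete criterion. For any $\theta$-psh $u$, the Bergman measures $n!\,k^{-n}\sum|e_i|^2e^{-ku}dx$ converge to $\theta_u^n$ **if and only if** $\int\theta_u^n=\int\theta^n_{P[u]_{\mathcal I}}$.

In the setting of Theorem A(1) we also prove convergence of the moments of $\nu_k$ for every doubling weight, including $|\lambda|^p$ with $0<p<1$ (Proposition 5.1). For general $\phi$ the moments can diverge (Section 7), so Theorem A(1) fails in the generality of Theorem B.

Both theorems come from the construction behind the following estimate.

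**Theorem C.** There are $C,c>0$, depending only on the fixed data $X,L,T,dx$ and the metrics, with the following property. Let $k\ge2$, let $u$ be any $\theta$-psh function, and let $t\ge C\frac{\log k}k$. Suppose $H_k(u)$ is finite on a subspace $F\subset H^0(X,L^k\otimes T)$, and $\mathrm{FS}_k(H_k(u)|_F)\le V-t$. Then
$$\dim F\le Ck^n\Big(\operatorname{vol}L-\int_{\{u>V-ct\}}\theta_u^n\Big).$$

This plays the role that the Cwikel–Lieb–Rozenblum bound plays in extending Weyl's law to rough potentials. It replaces Berndtsson's maximum principle, on which [DLR] relies.

## 2. Results used

**(F1)** Non-pluripolar products are multilinear, are local in the plurifine topology, and do not charge pluripolar sets [BEGZ]. If $u\preceq v$ are $\vartheta$-psh, then $\int\vartheta_u^n\le\int\vartheta_v^n$ [WN].

**(F2)** [DDL4, Theorem 2.6] Suppose $w_j\to w$ in capacity, and all these functions are $\theta$-psh with the same total mass. If uniformly bounded quasi-continuous functions $\chi_j$ converge in capacity to a quasi-continuous $\chi$, then $\int\chi_j\theta_{w_j}^n\to\int\chi\,\theta_w^n$. Monotone convergence of $\theta$-psh functions implies convergence in capacity. So does decreasing convergence of continuous functions to a $\theta$-psh function.

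**(F3)** [DDL1, DDL3, DDL4] If $h$ is upper semicontinuous and quasi-continuous, and $P(h)\not\equiv-\infty$, then $\theta^n_{P(h)}$ is carried by $\{P(h)=h\}$. The classes $\mathcal E(\phi)$ and $\mathcal E^p$ are stable under $P(\cdot,\cdot)$. Also $\theta^n_{P(u,v)}\le\theta_u^n+\theta_v^n$ and $\theta_V^n\le C\,dx$.

**(F4)** [DX, Theorems 1.1, 1.2 and §3] Let $\phi$ be $\mathcal I$-model of mass $m>0$.

- (a) Elements of $\mathcal E(\phi)$ have the same multiplier ideals as $\phi$, and $n!N_k/k^n\to m$.
- (b) For continuous $f$ we have $\beta_k(f)\to\mathrm{MA}(P_\phi f)$, where $P_\phi f=\sup\{w\in\mathrm{PSH}(X,\theta):w\le f,\ w\preceq\phi\}\in\mathcal E(\phi)$.
- (c) There are positive numbers $\delta_j\to0$ and $(\theta+\delta_j\omega)$-psh functions $\phi_j\ge\phi$ with analytic singularities such that $\int(\theta+\delta_j\omega+dd^c\phi_j)^n\to m$.
- (d) Every $\theta$-psh function of positive mass lies above some $\rho$ for which $\theta_\rho$ is a Kähler current.

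**(F5)** [BB, Theorem A], [Fi, Theorem 1.1 and the remark after it] Let $T$ be trivial and $\phi=V$. For continuous $f,g$,
$$E_k(f,g)\to E(Pg)-E(Pf),\qquad d_{p,k}(H_k(f),H_k(g))\to d_p(Pf,Pg).$$

**(F6)** [DDL1, DDL2, Gu] Both $E$ and $d_p$ are continuous along decreasing sequences with limit in $\mathcal E^p$. The psh geodesic $u_t$ is the largest subgeodesic with endpoints below $u_0,u_1$. It stays in $\mathcal E^p$, it is continuous under decreasing limits of its endpoints, and $E(u_t)$ is affine. Kiselman's minimum principle and Legendre duality give
$$u_t=\sup_{\tau\in\mathbb Q}\big(P(u_0,u_1-\tau)+t\tau\big),\qquad 0<t<1.$$

**(F7)** For continuous $f$, the submean inequality gives $\mathrm{FS}_k(H_k(f))\le f+o(1)$ uniformly on $X$. If $k\theta_w\ge C\omega$, the Ohsawa–Takegoshi and Hörmander theorems give $\mathrm{FS}_k(H_k(w))\ge w-C/k$, where $H_k(w)$ is taken on the subspace where it is finite (see [De2, Chapter 13], or the proof in [DLR, §2.4]).

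## 3. The counting inequality

The idea is to attach to an $N$-dimensional space of sections a potential with $N$ isolated poles, each carrying mass $\gtrsim k^{-n}$. We build it from Lagrange interpolation at weighted Fekete points. In this section $C,c$ depend only on the fixed data.

Fix finitely many relatively compact coordinate balls $\{|z|<4\}$ trivializing $L$ and $T$, whose unit balls cover $X$. Assign to each $x$, in a Borel way, a chart whose unit ball contains it. Let $B(x,r)$ denote Euclidean balls in that chart.

Fix $\rho\le0$ with analytic singularities and $\theta_\rho\ge\delta\omega$, where $\delta>0$. Note that $\rho\le V$. By Łojasiewicz's inequality there is $C_0>0$ such that, for $r\le1/4$,
$$\inf_{B(x,r)}\rho\ge C_0\log r\tag{3.1}$$
unless $x$ is within distance $Cr$ of the poles of $\rho$. The exceptional set has volume at most $Cr$.

**Lemma 3.1.** For every $\theta$-psh $u$ and $0<r\le1/4$,
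$$\int_X\Big(\sup_{B(x,r)}u-u(x)\Big)dx\le C\sqrt r.$$

*Proof.* Normalize $\sup u=0$. In a chart, add a smooth local potential of $\theta$ to obtain a psh function $w\le0$ with $\|w\|_{L^1}\le C$. It suffices to treat $w$ on the unit ball.

Put $R=\sqrt r$, and let $w_R(x)\ge w(x)$ be the mean of $w$ over $B(x,R)$. For $y\in B(x,r)$ we have $B(x,R)\subset B(y,R+r)$. Hence
$$w(y)\le(1+R)^{-2n}w_R(x)\le w_R(x)+2nR\,|w_R(x)|.$$
For a smooth cutoff $\zeta\ge0$ equal to $1$ on the unit ball, $\int\zeta(w_R-w)=\int w(\zeta_R-\zeta)\le CR$. These two estimates give the claim. ∎

Put $\alpha=1/(16(n+2))$.

**Proposition 3.2.** There is a constant $A>0$ such that the following holds, with $\varepsilon_k=A\frac{\log k}{k}$. Let $k\ge2$, let $u$ be $\theta$-psh, and let $H_k(u)$ be finite on a subspace $F$ of dimension $N\ge1$. Put $\Phi=\mathrm{FS}_k(H_k(u)|_F)$.

Then there are disjoint closed coordinate balls $B_1,\dots,B_N$ with centres $x_i$, numbers $r_i\in(0,1)$, and a $(\theta+\frac Ak\omega)$-psh function $\Psi\le\Phi$ such that:

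- (a) $k\Psi-\alpha\log|z-x_i|^2$ is bounded on $B_i\setminus\{x_i\}$;
- (b) $\Psi\ge u-\varepsilon_k+\frac1{8k}\log\frac1{r_i}$ near $\partial B_i$;
- (c) $u(x_i)>-\infty$, and near $B_i$ we have $u\le\Phi+\varepsilon_k$ and $\rho\ge C_0\log r_i$.

*Proof.* **Step 1: a scale at each point.** Call a dyadic number $r\le1/(2k)$ *good at $x$* if (3.1) holds and
$$\sup_{B(x,r)}u\le u(x)+1/k.$$
Let $r(x)$ be the largest good number, or $0$ if there is none. By Lemma 3.1, the set where a given $r$ is not good has volume at most $Ck\sqrt r$. Thus $r(x)>0$ almost everywhere, and summing over dyadic scales gives
$$\int_X r(x)^{-1/4}dx\le Ck.\tag{3.2}$$

**Step 2: interpolation.** Since $F$ is finite-dimensional, for small $r_0>0$ the set $Y=\{r(x)\ge r_0\}$ satisfies
$$H_k(u)(s)\le2\int_Y|s|^2e^{-ku}dx\qquad(s\in F).$$
On $Y$ we have $u(x)\ge\sup_{B(x,r_0)}u-1$, so $u$ is bounded below there. Hence the weight $q(x)=e^{-ku(x)}r(x)^{1/4}$ is positive and bounded on $Y$.

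For a basis $(s_a)$ of $F$, the function
$$|\det(s_a(x_i))|^2\prod_iq(x_i)$$
therefore has a finite positive supremum on $Y^N$. Choose $(x_1,\dots,x_N)$ where it is at least half of this supremum. Cramer's rule gives $\ell_i\in F$ with
$$\ell_i(x_j)=0\ \ (j\ne i),\qquad |\ell_i(x_i)|^2q(x_i)=1,\qquad |\ell_i|^2q\le2\ \text{ on }Y.$$
By (3.2),
$$H_k(u)(\ell_i)\le4\int_Yr(x)^{-1/4}dx\le Ck.\tag{3.3}$$

**Step 3: the balls.** Put $r_i=r(x_i)$. Let $f_i$ be the holomorphic function representing $\ell_i$ in the chart of $x_i$, divided by its value at $x_i$. Since $r_i\le1/k$, the metric of $L^k\otimes T$ varies by a bounded factor on $B(x_i,r_i)$. Since $r_i$ is good at $x_i$, it follows that
$$|\ell_i|^2\ge c\,|f_i|^2e^{ku}r_i^{-1/4}\quad\text{on }B(x_i,r_i).\tag{3.4}$$
With (3.3), this gives $\int_{B(x_i,r_i)}|f_i|^2\le Ck\le C/r_i$. By Cauchy's estimates, $|df_i|\le Cr_i^{-n-3/2}$ on $B(x_i,r_i/2)$. So, for a uniform $c_1>0$,
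$$|f_i|\ge\tfrac12\quad\text{on }B(x_i,c_1r_i^{n+2}).\tag{3.5}$$
In particular this ball contains no other $x_j$.

Let $B_i=\overline B(x_i,c_2r_i^{n+2})$, where $c_2/c_1$ is small in terms of the atlas. These balls are disjoint: if $B_i$ met $B_j$ with $r_j\le r_i$, then $x_j$ would lie in the ball of (3.5).

**Step 4: the potential.** Cut off $\log|z-x_i|^2$ at a fixed scale. This gives $g_i\le0$, equal to $\log|z-x_i|^2$ on $B(x_i,1/2)$, with $dd^cg_i\ge-C\omega$. Define
$$\Psi=\frac1k\max_i\Big(\log\frac{|\ell_i|^2}{H_k(u)(\ell_i)}+\alpha g_i\Big).$$
Then $\Psi\le\Phi$, and $\theta_\Psi\ge-\frac Ak\omega$ for large $A$.

On $B_i$, the $i$-th term is $\alpha\log|z-x_i|^2+O(1)$. Every other term is at most $\log|z-x_i|^2+O(1)$, because $\ell_j(x_i)=0$. Since $\alpha<1$, this proves (a).

By (3.3)–(3.5), near $B_i$ we have
$$k\Phi\ge\log\frac{|\ell_i|^2}{H_k(u)(\ell_i)}\ge ku+\frac14\log\frac1{r_i}-C\log k.$$
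Together with the goodness of $r_i$, this proves (c). Near $\partial B_i$ we have $\alpha g_i\ge\frac18\log r_i-C$, by the choice of $\alpha$. Adding this to the last inequality proves (b). ∎

**Lemma 3.3.** Let $u,\psi,v$ be $\vartheta$-psh, with $u,\psi\preceq v$. Let $B_1,\dots,B_N$ be disjoint closed coordinate balls with centres $x_i$, and let $a>0$. Assume that, for each $i$:

- $v$ is bounded near $x_i$;
- $\psi$ is locally bounded on $B_i\setminus\{x_i\}$, and $\psi\le a\log|z-x_i|^2+O(1)$ there;
- $\psi\ge u$ near $\partial B_i$.

Then
$$Na^n+\int_{\{u>\psi\}\setminus\bigcup B_i}\vartheta_u^n\le\int_X\vartheta_v^n.$$

*Proof.* Write $\vartheta=dd^c\gamma_i$ near $B_i$. Set $w=\max(u,\psi)$ outside the balls, and $w=\max(\psi+\gamma_i,-M)-\gamma_i$ on $B_i$. For large $M$ both expressions equal $\psi$ near $\partial B_i$, so $w$ is $\vartheta$-psh. The hypotheses make $v$ bounded on each $B_i$, so $w\preceq v$.

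By Stokes' theorem, $\vartheta_w^n(B_i)$ equals the mass on $B_i$ of Demailly's Monge–Ampère measure of $\psi+\gamma_i$, which has an isolated pole. By the comparison theorem for Lelong numbers [De1, Chapter III], that measure has an atom of mass at least $a^n$ at $x_i$.

Outside the balls, $\vartheta_w^n=\vartheta_u^n$ on $\{u>\psi\}$. The lemma now follows from $\int\vartheta_w^n\le\int\vartheta_v^n$. ∎

**Proof of Theorem C.** Apply Proposition 3.2. Put $b=A/\delta$ and $\eta=\min\{(1+b)^{-1},(8bC_0)^{-1}\}$, and define
$$\psi=\Big(1-\eta-\frac{\eta b}k\Big)V+\eta\Psi+\frac{\eta b}k\rho+\varepsilon_k.$$
The positivity of $\theta_\rho$ absorbs the negative part of $\theta_\Psi$, so $\psi$ is $\theta$-psh. Since $\Psi\le V-t\le V\le0$ and $\rho\le V$,
$$\Psi+\frac{\eta b}k\rho+\varepsilon_k\ \le\ \psi\ \le\ \min(V-\eta t,\ \eta\Psi)+\varepsilon_k.$$
By (b), (c) and $\eta bC_0\le1/8$, we have $\psi\ge u$ near each $\partial B_i$. By (a) and (c), Lemma 3.3 applies with $v=V$ and $a=\eta\alpha/k$.

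By (c) we also have $u\le V-t+\varepsilon_k$ on each $B_i$. So if $t\ge2\varepsilon_k/\eta$, then
$$\{u>V-\eta t/2\}\subset\{u>\psi\}\setminus\textstyle\bigcup B_i.$$
The theorem follows with $c=\eta/2$. ∎

For prescribed singularities we need an asymptotic variant.

**Proposition 3.4.** Let $w\in\mathcal E(\phi)$, let $f$ be continuous, and let $\varepsilon>0$. Suppose that subspaces $F_k\subset W_k$ satisfy $\mathrm{FS}_k(H_k(w)|_{F_k})\le f$ for large $k$. Then
$$\limsup_k k^{-n}\dim F_k\le\alpha^{-n}\,\theta_w^n\{w\le f+\varepsilon\}.$$

*Proof.* Fix $j$, and take $\phi_j,\delta_j$ from (F4c). Every $s\in W_k$ is $L^2$ for the weight $e^{-k\phi_j}$. On a log resolution of $\phi_j$ this gives
$$\log|s|^2\preceq(k-a_j)\phi_j,$$
with $a_j\ge0$ independent of $k$ and $s$.

Put $v=(1-a_j/k)\phi_j$ and $\vartheta=\theta+2\delta_j\omega$. For large $k$,
$$0\le\vartheta_v\le\theta+3\delta_j\omega+dd^c\phi_j.$$
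Let $m_j$ be the total Monge–Ampère mass of the last current. Then $\int\vartheta_v^n\le m_j$, and $m_j\to m$ by (F4c) and multilinearity.

Apply Proposition 3.2 to $w$ and $F_k$, and set $\psi=\Psi+\varepsilon_k$. For large $k$, both $w$ and $\psi$ are $\vartheta$-psh, and $w,\psi\preceq v$. The function $v$ has analytic singularities and is finite at $x_i$, so it is bounded near $x_i$. Thus Lemma 3.3 applies with $a=\alpha/k$.

Once $\varepsilon_k<\varepsilon$, the set $\{w>f+\varepsilon\}$ lies in $\{w>\psi\}\setminus\bigcup B_i$. Hence
$$(\alpha/k)^n\dim F_k\le m_j-\theta_w^n\{w>f+\varepsilon\}.$$
Let $k\to\infty$, and then $j\to\infty$. ∎

## 4. Proof of Theorem B

We use two facts from linear algebra. First, intersecting spectral subspaces and applying the min–max principle gives
$$\nu(G,G'')(-\infty,a+b)\le\nu(G,G')(-\infty,a)+\nu(G',G'')(-\infty,b).$$
The same holds for upper tails, since $\nu(G',G)$ is the reflection of $\nu(G,G')$. So, for the Lévy distance $d_{\rm L}$ between probability measures,
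$$\nu(G_i,G_i')\{|\lambda|>\varepsilon\}\le\varepsilon\ \ (i=0,1)\quad\Longrightarrow\quad d_{\rm L}\big(\nu(G_0,G_1),\nu(G'_0,G'_1)\big)\le2\varepsilon.\tag{4.1}$$

Second, if $g-f$ is bounded, then
$$\int(g-f)\,\beta_k(g)\le E_k(f,g)\le\int(g-f)\,\beta_k(f).\tag{4.2}$$
Indeed, take an $H_k(f)$-orthonormal eigenbasis $(e_i)$. Jensen's inequality gives $\lambda_i\le\int(g-f)|e_i|^2e^{-kf}dx$. Averaging gives the upper bound, and exchanging $f$ and $g$ gives the lower bound.

We begin with continuous weights. The idea of recovering a spectrum from determinants of maxima of norms is due to Chen–Maclean [CM].

**Lemma 4.1.** Let $f,g$ be continuous, and put $h_\tau=\min(f,g-\tau)$. Then $\nu_k(f,g)$ converges to a probability measure $\mu^{f,g}$, independent of $T$. For all $\tau$,
$$\mu^{f,g}(-\infty,\tau)\le\mathrm{MA}(P_\phi h_\tau)\{g-f<\tau\}\le\mu^{f,g}(-\infty,\tau].\tag{4.3}$$

*Proof.* The measures $\nu_k(f,g)$ are supported in a fixed compact interval. Let $\mu$ be a subsequential limit, and put $D(\tau)=\int(\tau-\lambda)^+d\mu$.

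The form $H_k(h_\tau)$ agrees with $H_k(f)+e^{k\tau}H_k(g)$ up to a factor $2$. Taking determinants gives $E_k(h_\tau,f)\to D(\tau)$ along the subsequence.

For $\sigma<\tau$, the continuous function $(h_\sigma-h_\tau)/(\tau-\sigma)$ lies between the indicators of $\{g-f<\sigma\}$ and $\{g-f<\tau\}$. Apply (4.2) to $E_k(h_\tau,h_\sigma)$ and use (F4b). This gives
$$\mathrm{MA}(P_\phi h_\sigma)\{g-f<\sigma\}\le\frac{D(\tau)-D(\sigma)}{\tau-\sigma}\le\mathrm{MA}(P_\phi h_\tau)\{g-f<\tau\}.$$
The left and right derivatives of $D$ at $\tau$ are $\mu(-\infty,\tau)$ and $\mu(-\infty,\tau]$. So $\mu$ satisfies (4.3), and these inequalities determine it. ∎

**Lemma 4.2.** Let $h=u+\xi$, with $u\in\mathcal E(\phi)$ and $\xi$ continuous. If continuous functions $f_j$ decrease to $h$, then for every $\varepsilon>0$,
$$\lim_j\limsup_k\nu_k(f_j,h)\{|\lambda|>3\varepsilon\}=0.$$

*Proof.* All the $\lambda_i$ are nonpositive. Let $F_k$ be spanned by the eigenvectors with $\lambda_i<-3\varepsilon$.

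The envelope $w=P(h)$ differs from $u$ by a bounded function, so $w\in\mathcal E(\phi)$. On $F_k$,
$$H_k(w)\ge H_k(h)\ge e^{3k\varepsilon}H_k(f_j).$$
By (F7), $\mathrm{FS}_k(H_k(w)|_{F_k})\le f_j-2\varepsilon$ for large $k$. Proposition 3.4 and (F4a) give
$$\limsup_k\frac{\dim F_k}{N_k}\le n!\,\alpha^{-n}\,\mathrm{MA}(w)\{w\le f_j-\varepsilon\}.$$
By (F3), $w=h>-\infty$ almost everywhere for $\mathrm{MA}(w)$. So the right side tends to $0$. ∎

**Proof of B(1).** Choose continuous $f_j\searrow u$ and $g_j\searrow v$. Lemmas 4.1 and 4.2, together with (4.1), give
$$\lim_j\limsup_kd_{\rm L}\big(\nu_k(u,v),\mu^{f_j,g_j}\big)=0.$$
The Lévy metric is complete. Hence $\nu_k(u,v)$ converges to a probability measure $\mu_{u,v}$, and
$$\mu^{f_j,g_j}\to\mu_{u,v}.\tag{4.4}$$

The potentials $P_\phi(\min(f_j,g_j-\tau))$ decrease to $P_\tau:=P(u,v-\tau)\in\mathcal E(\phi)$. Apply (F2) to the functions $\min\{1,R(\pm(g_j-f_j-\tau))^+\}$, and then let $R\to\infty$. With (4.3) and the portmanteau theorem, this gives
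$$\mathrm{MA}(P_\tau)\{v-u<\tau\}\le\mu_{u,v}(-\infty,\tau],\qquad \mathrm{MA}(P_\tau)\{v-u>\tau\}\le\mu_{u,v}[\tau,\infty).$$

For all but countably many $\tau$, we have $\mu_{u,v}\{\tau\}=0$ and $(\mathrm{MA}(u)+\mathrm{MA}(v))\{v-u=\tau\}=0$. For such $\tau$ the two left sides sum to $1$ by (F3), and so do the two right sides. Hence both inequalities are equalities. ∎

These equalities and (F3) also give
$$\mu_{u,v}\{|\lambda|>\varepsilon\}\le\big(\mathrm{MA}(u)+\mathrm{MA}(v)\big)\{|u-v|>\varepsilon\}.\tag{4.5}$$
By right continuity, this holds for every $\varepsilon>0$.

**Proof of B(2).** We use the variational argument of [BBW]. Fix a continuous function $\xi$ and $s>0$. By (4.2),
$$s\int\xi\,\beta_k(u)\ge E_k(u,u+s\xi),\qquad E_k(f_j,f_j+s\xi)\ge s\int\xi\,\beta_k(f_j+s\xi).$$
The measures $\nu_k(u,u+s\xi)$ and $\nu_k(f_j,f_j+s\xi)$ are supported in a fixed compact interval. By Lemma 4.2 and (4.1), the difference of their means tends to $0$ when $k\to\infty$ and then $j\to\infty$.

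Since $P_\phi(f_j+s\xi)\searrow P(u+s\xi)$, (F4b) and (F2) give
$$\liminf_k\int\xi\,\beta_k(u)\ge\int\xi\,\mathrm{MA}(P(u+s\xi)).$$
We have $|P(u+s\xi)-u|\le s\sup|\xi|$, so the right side tends to $\int\xi\,\mathrm{MA}(u)$ as $s\to0$. Replacing $\xi$ by $-\xi$ finishes the proof. ∎

## 5. Distances and energy

Assume now that $\phi=V$, and that $T$ is trivial or $V$ is bounded. On the whole space $H^0(X,L^k\otimes T)$ we then have
$$\mathrm{FS}_k(H_k(0))\le V+C.\tag{5.1}$$
Indeed, the left side is bounded above by a constant, and it is $\theta$-psh when $T$ is trivial. In particular $W_k$ is the whole space.

For any $\theta$-psh $u$, put
$$\Delta(u,t)=1-\mathrm{MA}(u)\{u>V-t\}.$$
Let $u\in\mathcal E$, and let $F$ be spanned by the eigenvectors of $H_k(u)$ relative to $H_k(0)$ with $\lambda_i<-t$. By (5.1), $\mathrm{FS}_k(H_k(u)|_F)\le V-t+C$. After adjusting constants, Theorem C gives
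$$\nu_k(0,u)(-\infty,-t)\le C\Delta(u,ct)\qquad(t\ge C,\ k\ge C).$$

Now let $u,v\in\mathcal E$, and let $u\le f\le0$ and $v\le g\le0$ be Borel functions. Then $H_k(0)\le H_k(f)\le H_k(u)$ and $H_k(0)\le H_k(g)\le H_k(v)$. The min–max principle gives
$$\nu_k(f,g)\{|\lambda|>t\}\le C\big(\Delta(u,ct)+\Delta(v,ct)\big)\qquad(t\ge C,\ k\ge C).\tag{5.2}$$
The constants do not depend on $u,v,f,g$. Letting $k\to\infty$, the same bound holds for $\mu_{u,v}$, and for $\mu^{f,g}$ when $f,g$ are continuous.

**Proposition 5.1.** Let $\chi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\chi(2t)\le C_\chi(1+\chi(t))$. Suppose $u,v\in\mathcal E$, and that $\int\chi(|u-V|)\theta_u^n$ and $\int\chi(|v-V|)\theta_v^n$ are finite. Then
$$\int\chi(|\lambda|)\,d\nu_k(u,v)\longrightarrow\int\chi(|\lambda|)\,d\mu_{u,v}<\infty.$$

*Proof.* Subtracting a common constant, we may assume $u,v\le0$. Let $\Theta$ be the sum of the law of $(V-u)/c$ under $\mathrm{MA}(u)$ and the law of $(V-v)/c$ under $\mathrm{MA}(v)$. By the doubling condition, $\chi\in L^1(\Theta)$.

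Every probability measure $\nu$ obeying the bound (5.2) satisfies
$$\int_{|\lambda|>R}\chi(|\lambda|)\,d\nu\le C\int_{[R,\infty)}\chi\,d\Theta\qquad(R\ge C).\tag{5.3}$$
This is uniform integrability, and Theorem B(1) concludes the proof. ∎

**Proof of A(1).** Assume $u_0,u_1\le0$, and take nonpositive continuous $f_j\searrow u_0$ and $g_j\searrow u_1$. By Proposition 5.1,
$$d_{p,k}(H_k(u_0),H_k(u_1))^p\to\int|\lambda|^pd\mu_{u_0,u_1}.$$
The bound (5.3) also applies to the measures $\mu^{f_j,g_j}$, which do not depend on $T$. So (4.4), (F5) and (F6) give
$$\int|\lambda|^pd\mu_{u_0,u_1}=\lim_j\int|\lambda|^pd\mu^{f_j,g_j}=\lim_jd_p(Pf_j,Pg_j)^p=d_p(u_0,u_1)^p.$$
The same argument with $\lambda$ in place of $|\lambda|^p$ gives $E_k(u_0,u_1)\to E(u_1)-E(u_0)$. ∎

## 6. Geodesics and points

Let $T$ be trivial. Constants may now depend on $u_0,u_1$. Subtracting a constant, which only shifts $M_k$, we assume $u_0,u_1\le-1$. We also assume $0<t<1$, since the cases $t=0,1$ follow by considering constant geodesics.

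For $i=0,1$, take continuous $f_i^j\le-1$ decreasing to $u_i$, and put $u_i^j=P(f_i^j)$. Let $u_t^j\searrow u_t$ be the corresponding psh geodesics. Let $U_t^{k,j}$ be the geodesic from $H_k(u_0^j)$ to $H_k(u_1^j)$.

Fubini–Study potentials are $\theta$-psh, so (F7) gives
$$\mathrm{FS}_k(H_k(u_i))\le\mathrm{FS}_k(H_k(u_i^j))\le\mathrm{FS}_k(H_k(f_i^j))\le u_i^j+o(1).$$
The image under $\mathrm{FS}_k$ of a geodesic of forms is $\frac1k\log\sum_a e^{kt\lambda_a}|e_a|^2$, which is a subgeodesic. So for fixed $j$, uniformly on $X$,
$$\mathrm{FS}_k(U^k_t)\le u_t^j+o(1),\qquad\mathrm{FS}_k(U_t^{k,j})\le u_t^j+o(1).\tag{6.1}$$

**Proof of A(2).** By (6.1), $H_k(u_t^j)\le e^{o(k)}U_t^{k,j}$. All the potentials $u^j_t$ are within a bounded distance of $V$. Hence $\nu(U_t^{k,j},H_k(u_t^j))$ is supported in $[-o(1),C_j]$. Its mean is
$$E_k(u_0^j,u_t^j)-tE_k(u_0^j,u_1^j).$$
This tends to $0$, by A(1) and because $E(u_t^j)$ is affine. Therefore $d_{p,k}(U_t^{k,j},H_k(u_t^j))\to0$.

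The $d_{p,k}$-distance between two geodesics of forms is convex in $t$ [Bh, Chapter 6]. The triangle inequality and A(1) now give
$$\limsup_kd_{p,k}(U^k_t,H_k(u_t))\le d_p(u_0,u_0^j)+d_p(u_1,u_1^j)+d_p(u_t^j,u_t).$$
The right side tends to $0$ by (F6). ∎

**Proof of A(3).** Write $w_k=\mathrm{FS}_k(U^k_t)$ and $\hat w_k=\max(w_k,V-M_k)$.

*Step 1: a lower bound.* For each $u\in\mathcal E$ with $u\le0$, there are $b>0$ and a $\theta$-psh function $\rho_u\le0$ such that
$$\mathrm{FS}_k(H_k(u))\ge\Big(1-\frac bk\Big)u+\frac bk\rho_u\qquad(k>b).\tag{6.2}$$
To see this, take $\rho'\le u$ as in (F4d). For large $b$, (F7) applies to $(1-\frac bk)u+\frac bk\rho'\le u$. This gives (6.2) with $\rho_u=\rho'-C/b$.

Put $P_\tau=P(u_0,u_1-\tau)$. In a diagonalizing basis, the arithmetic–geometric mean inequality gives
$$e^{kt\tau}U_t^k\le(1-t)H_k(u_0)+tH_k(u_1-\tau)\le H_k(P_\tau).$$
Hence
$$w_k\ge\mathrm{FS}_k(H_k(P_\tau))+t\tau.\tag{6.3}$$

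*Step 2: convergence in capacity.* Let $S\subset\mathbb Q$ be finite. By (6.2) and (6.3), $w_k$ is at least $\max_{\tau\in S}(P_\tau+t\tau)$, up to an error that tends to $0$ in capacity. By (F6), these maxima increase to $u_t$ as $S\nearrow\mathbb Q$.

Together with (6.1) and $u_t^j\searrow u_t$, this shows that $w_k\to u_t$ in capacity. The same then holds for $\hat w_k$, which has minimal singularities. By (F2) and (4.5),
$$\mu_{\hat w_k,u_t}\{|\lambda|>\varepsilon\}\to0\qquad\text{for every }\varepsilon>0.\tag{6.4}$$

*Step 3: tails.* By (6.1), $\hat w_k\le V$ for large $k$. Put $u=P(u_0,u_1)\in\mathcal E^p$ and $\psi_k=(1-\frac bk)V+\frac bk\rho_u$. By (6.2), and (6.3) with $\tau=0$,
$$\hat w_k-V\ge(u-V)+(\psi_k-V).$$
For $s\ge1$, let $\varphi=\frac34V+\frac14\hat w_k-s$, so that $\varphi\le V-s$. The last display shows that $\min(u,\psi_k)-V\le\frac12(\hat w_k-V)$. Thus, up to a pluripolar set,
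$$\{\hat w_k\le V-5s\}\subset\{u<\varphi\}\cup\{\psi_k<\varphi\}.$$

For any $\theta$-psh $\psi$, applying (F1) to $\max(\varphi,\psi)$ gives
$$\mathrm{MA}(\varphi)\{\psi<\varphi\}\le1-\mathrm{MA}(\psi)\{\psi>\varphi\}\le\Delta(\psi,s).$$
Since $\mathrm{MA}(\hat w_k)\le4^n\mathrm{MA}(\varphi)$, we obtain
$$\Delta(\hat w_k,5s)\le4^n\big(\Delta(u,s)+\Delta(\psi_k,s)\big).$$

Next, $\mathrm{MA}(\psi_k)\ge(1-b/k)^n\mathrm{MA}(V)$ and $\mathrm{MA}(V)\le C\,dx$. Chebyshev's inequality therefore gives
$$\Delta(\psi_k,s)\le\frac{nb}k+\frac b{ks}\int(V-\rho_u)\,\mathrm{MA}(V)\le\frac Ck.$$
Also $\Delta(\hat w_k,s)=0$ for $s>M_k$. So for $R\ge5$,
$$\int_R^\infty s^{p-1}\Delta(\hat w_k,s)\,ds\le C\int_{R/5}^\infty s^{p-1}\Delta(u,s)\,ds+\frac{CM_k^p}k.$$

Apply (5.2) to $\mu_{\hat w_k,u_t}$. Since $u,u_t\in\mathcal E^p$ and $M_k^p=o(k)$, we get
$$\lim_{R\to\infty}\limsup_k\int_R^\infty s^{p-1}\mu_{\hat w_k,u_t}\{|\lambda|>s\}\,ds=0.$$
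With (6.4), this gives $d_p(\hat w_k,u_t)^p=\int|\lambda|^pd\mu_{\hat w_k,u_t}\to0$. ∎

## 7. Moments can diverge for prescribed singularities

Take $X=\mathbb P^1$, $L=\mathcal O(1)$, $T$ trivial, and $dx$ the Fubini–Study measure. With $y=\log|z|^2$, rotation-invariant psh metrics correspond to convex functions of $y$ with slopes in $[0,1]$. The measure $dx$ becomes $e^y(1+e^y)^{-2}dy$.

Fix $p\ge1$, an irrational $\gamma\in(0,1)$, and $\frac1{2p+1}<a<\frac1{p+1}$. Let $\varphi_0=\max(\gamma y,y)$. Let $\varphi_1$ be convex, equal to $\gamma y-|y|^a$ for $y\ll0$, and of slope $1$ for $y\gg0$.

Both metrics have mass $1-\gamma$. They lie in $\mathcal E(\phi)$, where $\phi$ is the $\mathcal I$-model potential with a single pole of Lelong number $\gamma$ at $0$. Since $a(p+1)<1$,
$$\int|\varphi_0-\varphi_1|^p(\varphi_0''+\varphi_1'')<\infty.$$
By (4.5), the limiting spectral measure has finite $p$-th moment.

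By the theory of continued fractions, there are infinitely many $k$ with $\epsilon:=\lceil k\gamma\rceil-k\gamma<1/k$. The section $s=z^{\lfloor k\gamma\rfloor}\in W_k$ is a common eigenvector of the two forms, and $H_k(\varphi_0)(s)\le1+1/\epsilon$. Put $R=(k/(4\epsilon))^{1/(1-a)}$. For large $k$ in this subsequence,
$$H_k(\varphi_1)(s)\ge\frac14\int_{-2R}^{-R}e^{\epsilon y+k|y|^a}dy\ge\frac R4e^{kR^a/2}\ge e^{kR^a/2}H_k(\varphi_0)(s).$$
So one eigenvalue satisfies $|\lambda|\ge R^a/2\ge ck^{2a/(1-a)}$. Since $N_k\le k+1$ and $2ap>1-a$, the distance $d_{p,k}(H_k(\varphi_0),H_k(\varphi_1))$ tends to infinity along this subsequence.
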